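\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Flocks with Local Interaction: Jumping Particles and the Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flocking model of Bal\'azs, R\'acz and T\'oth when each particle reacts only to the center of mass of its neighbors in a network. The dynamics is nonlinear and irreversible, and no formula for its stationary law is known. Under explicit conditions on the rates and jumps, which include the Gumbel case of the original model, we prove that on every finite network the stationary variances agree with those of the Gaussian free field up to constants independent of the network. In particular, a flock on the $d$-dimensional torus has bounded width if and only if $d\ge3$. In every dimension we also prove convergence of the space-time fluctuations to the Edwards--Wilkinson equation, without rescaling the noise or the nonlinearity.
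\end{abstract}

\section{Introduction}

Can a group stay together when each member watches only a few others? In the model of Bal\'azs, R\'acz and T\'oth~\cite{BRT}, particles jump forward on the line at a rate which decreases with their position relative to the center of mass. Every particle there sees the whole group. In this paper the particles are labeled by the vertices of a network, and each one sees only the center of mass of its neighbors. The original model is the case of the complete network. Local interaction is closer to the herds and markets that motivated it: Ballerini et al.~\cite{Ball} found, for instance, that a starling responds to six or seven others.

The existing theory is of mean field type. The fluid limit was proved in~\cite{BRT}, where the authors asked about the fluctuations around it and about the stationary state of the finite system. Banerjee, Budhiraja and Imon~\cite{BBI} treated unbounded rates, and showed that for exponential rates and jumps the stationary state approaches the traveling wave. Banerjee and Nguyen~\cite{BN} studied two types of particles. Rank-dependent rates appear in Greenberg, Shenker and Stolyar~\cite{GSS} and Stolyar~\cite{Sto}. These works rely on the fact that a particle feels an average over a large population. We are not aware of earlier results for the local model.

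On a lattice the positions can be read as the heights of a growing surface. The growth rate depends on the discrete Laplacian of the height and not on its slope, so one expects the linear equation of Edwards and Wilkinson~\cite{EW} on large scales. Such behavior is well understood in two situations. For linear dynamics, such as the harness process of Hammersley~\cite{Ham} and Ferrari and Niederhauser~\cite{FN}, covariances can be computed. For reversible dynamics with a convex potential there is a Gibbs measure to work with; see Brascamp and Lieb~\cite{BL}, Naddaf and Spencer~\cite{NS}, and Giacomin, Olla and Spohn~\cite{GOS}. Nonlinear irreversible growth is less accessible. Magnen and Unterberger~\cite{MU} obtained the Edwards--Wilkinson limit of the KPZ equation in $d\ge3$ at weak coupling. For several monotone growth rules Chatterjee~\cite{Cha} bounded the height variance at time $t$ by $Ct/\log t$, and Sudijono~\cite{Sud} gave a linear bound for a model with Poisson clocks.

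Our system is neither linear nor reversible. We obtain the following.
\begin{itemize}
\item On every finite network, the variance of the gap between two particles is comparable to the effective resistance between their labels. More generally, every linear statistic of the shape of the flock has the variance of the Gaussian free field, up to constants that do not depend on the network.
\item On the torus, in every dimension, the fluctuations converge to the Edwards--Wilkinson equation. The stationary shape converges to the Gaussian free field, and the center of mass to a Brownian motion.
\item The Laplacian of the positions evolves by a mass transport rule that conserves the center of mass. Hexner and Levine~\cite{HL} predicted that such rules have a structure factor of order $|k|^2$, and Hazra, Mukherjee and Pradhan~\cite{HMP} computed this in solvable examples. We prove it for our nonlinear rule.
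\end{itemize}
We do not cover all rate functions: $\log w$ must have a slope bounded away from zero and not too steep, where $w$ is the jump rate function. The central example of~\cite{BRT}, with $w(y)=e^{-y}$ and exponential jumps, is included. Bounded rate functions are not.

The proofs start from a Poisson construction which extends the record value interpretation of R\'akos reported in~\cite{BRT}. In this construction the difference of two flocks evolves by steps of successive over-relaxation. Its Dirichlet energy therefore decreases along every path, by the identity behind the convergence theorem of Ostrowski~\cite{Ost}. The same identity controls the sensitivity of the flock to the entire noise, in the spirit of the duality estimate of Pierre and Schmitt~\cite{PS}. Expressing this sensitivity through a random walk is an idea of Helffer and Sj\"ostrand~\cite{HS}, used for growth models in~\cite{Cha}. Homogenizing the walk to get a Gaussian limit follows~\cite{NS,GOS}. Our walk is balanced, as in Lawler~\cite{Law}, and we treat its invariant density by an argument of the type used by Kozlov~\cite{Koz}.

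Section~\ref{sec:model} defines the model, and Section~\ref{sec:results} states the results and some open questions. Section~\ref{sec:noise} develops the construction. The free field bounds are proved in Section~\ref{sec:bounds} and the scaling limit in Section~\ref{sec:limit}.

\section{The model}\label{sec:model}

A \emph{network} is a set $V$ of $n\ge2$ labels with a symmetric, irreducible stochastic matrix $P$. Particle $i\in V$ has position $x_i\in\R$. Put $A=I-P$ and
\[
y_i=(Ax)_i=x_i-\sum_jP_{ij}x_j .
\]
Particle $i$ jumps forward at rate $w(y_i)$, where $w$ is positive and decreasing. The jump lengths are independent copies of a positive random variable $Z$ with $\E Z=1$. With $\delta_i$ the $i$th unit vector, the generator is
\[
\mathcal LF(x)=\sum_iw(y_i)\,\E\big[F(x+Z\delta_i)-F(x)\big].
\]
The vector $y$ has zero sum, determines $x$ up to a common translation, and is itself a Markov process. The center of mass is $m=\frac1n\sum_ix_i$.

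The choice $P_{ij}=1/n$ gives the model of~\cite{BRT}. By the \emph{flock on the torus} we mean $V=\T_L=(\Z/L\Z)^d$, $L\ge3$, with $P$ the kernel of simple random walk.

Let $G$ be the inverse of $A$ on vectors of zero sum. It is the covariance of the Gaussian free field on the network, and $\la\delta_i-\delta_j,G(\delta_i-\delta_j)\ra$ is the effective resistance between $i$ and $j$ for the conductances $P$. We write $\cE(u)=\la u,Au\ra$ for the Dirichlet energy.

\section{Results}\label{sec:results}

We assume that $w$ is continuously differentiable and that $Z$ has a continuous hazard rate $h$ on $[0,\infty)$, that is, $\mathbb P(Z>z)=\exp(-\int_0^zh)$. Put $\beta(y)=-w'(y)/w(y)$.

\medskip
\textbf{Assumption 1.} There are positive constants with $\beta_-\le\beta(y)\le\beta_+$ and $h_-\le h(z)\le h_+$ for all $y,z$, and $\beta_+<2h_-$.

\textbf{Assumption 2.} In addition, $\beta_+\le h_-$.
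\medskip

Assumption 2 makes the dynamics preserve the coordinatewise order. For $w(y)=e^{-\beta y}$ and exponential jumps the two assumptions read $\beta<2$ and $\beta\le1$. The latter is the range of the long-time results for this example in~\cite{BBI}, and it contains all the cases $\beta=1/k$ linked to extreme values in~\cite{BRT}.

Assumption 1 is in force throughout. The constants $C$ and $C_p$ may change from line to line. They depend on $w$, on the law of $Z$ and on $p$, and in statements about tori also on $d$, but on nothing else.

\begin{theorem}\label{thm:bounds}
On every network the process does not explode, and $y(t)$ converges in distribution, from any initial state, to a unique stationary law. In the stationary flock all particles have the same mean speed $c\in[C^{-1},C]$. For every $f\in\R^V$ of zero sum,
\begin{equation}\label{eq:gff}
C^{-1}\la f,Gf\ra\le\Var\la f,x\ra\le C\la f,Gf\ra ,
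\end{equation}
and $\|\la f,x\ra-\E\la f,x\ra\|_p\le C_p\la f,Gf\ra^{1/2}$ for all $p<\infty$.
\end{theorem}

On the torus all gaps have mean zero by symmetry. The classical resistance estimates, and the choice $f=A\phi$ in~\eqref{eq:gff}, give the following.

\begin{corollary}\label{cor:torus}
In the stationary flock on $\T_L$, for labels at distance $r\ge1$ and uniformly in $L$,
\[
\E(x_i-x_j)^2\asymp\begin{cases}r&\text{if }d=1,\\ \log(1+r)&\text{if }d=2,\\ 1&\text{if }d\ge3.\end{cases}
\]
Moreover $\Var\la\phi,y\ra\asymp\cE(\phi)$ for all $\phi$. In particular $L^{-d}\,\E|\sum_je^{\mathrm ik\cdot j}y_j|^2\asymp|k|^2$ for every wave vector $k\in\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$.
\end{corollary}

Thus the mean square width $\E(x_i-m)^2$ stays bounded as $L\to\infty$ exactly when $d\ge3$. For the last statement, note that a jump of length $z$ lowers $-y_i$ by $z$ and raises $-y_j$ by $z/2d$ at each neighbor $j$. This is the transport rule mentioned in the Introduction.

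We now turn to the scaling limit. Let $\T^d=\R^d/\Z^d$, and let $c_L$ be the speed of the stationary flock on $\T_L$. For $t\ge0$ and continuous $\phi:\T^d\to\R$ define
\[
\xi_L(t,\phi)=L^{-1-d/2}\sum_{i\in\T_L}\phi(i/L)\big(x_i(L^2t)-m(0)-c_LL^2t\big).
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions 1 and 2 hold, and let $d\ge1$. There are constants $\nu,\sigma>0$ such that, as $L\to\infty$, the finite dimensional distributions of $\xi_L$ converge to those of the solution of
\begin{equation}\label{eq:EW}
\partial_t\xi=\nu\Delta\xi+\sigma\dot W\qquad\text{on }\T^d .
\end{equation}
Here $\dot W$ is space-time white noise, and $\xi(0)$ is an independent Gaussian free field with zero spatial mean and covariance $\frac{\sigma^2}{2\nu}(-\Delta)^{-1}$.
\end{theorem}

Taking $\phi=1$ shows that $L^{d/2-1}(m(L^2t)-m(0)-c_LL^2t)$ converges to a Brownian motion of variance $\sigma^2t$. This answers, for flocks on tori, the questions in~\cite[Section 3.1]{BRT} about the size and the limit law of the fluctuations of the center of mass.

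\subsection{Open questions}

\begin{itemize}
\item Does Theorem~\ref{thm:bounds} hold for bounded $w$, or for $w(y)=e^{-\beta y}$ with $\beta\ge2$ and exponential jumps? In the first case our energy estimate degenerates, and in the second our construction is not a contraction.
\item Assumption 2 is used only in Lemma~\ref{lem:corrector}. Can it be dropped?
\item What happens for deterministic jumps, where the fractional parts of the positions are conserved?
\item What replaces the effective resistance when $P$ is not symmetric?
\end{itemize}

\section{The driving noise}\label{sec:noise}

\subsection{Construction and contraction}

Put $B=-\log w$, and define $\zeta:\R\to[0,\infty)$ by $\int_0^{\zeta(r)}h=\max(r,0)$. Let $\omega$ be a Poisson process of points $e=(i,s,\ell)\in V\times\R\times\R$, with intensity $\lambda$ equal to $ds\,e^{-\ell}d\ell$ at each label $i$. The letters $i,s,\ell$ always denote the label, time and mark of the point $e$ at hand. At the point $e$ we move particle $i$ forward by
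\begin{equation}\label{eq:rule}
z_e=\zeta\big(\ell-B(y_i(s-))\big).
\end{equation}
Call $e$ \emph{active} if $z_e>0$. Active points at $i$ arrive at rate $e^{-B(y_i)}=w(y_i)$. The excess of their mark over $B(y_i)$ is standard exponential, so $z_e$ has the law of $Z$. Hence~\eqref{eq:rule} constructs the flock. For $w(y)=e^{-y}$ and exponential jumps it reads $x_i\mapsto\max\{x_i,(Px)_i+\ell\}$.

For active $e$ put
\[
\theta_e=\frac{\beta(y_i(s-))}{h(z_e)}\in[\kappa,2-\kappa],\qquad\text{where}\quad\kappa=\min\Big\{\frac{\beta_-}{h_+},\,2-\frac{\beta_+}{h_-}\Big\}\in(0,1].
\]
Under Assumption 2 we have $\theta_e\le1$. Since $A_{ii}\le1$, for all $u\in\R^V$ and $a\in\R$,
\begin{equation}\label{eq:step}
\cE(u-a\delta_i)\le\cE(u)-2a(Au)_i+a^2 .
\end{equation}

\begin{lemma}\label{lem:contract}
Let $x$ and $x'$ be driven by the same noise. At each point $e$ the energy $\cE(x-x')$ decreases by at least $\frac\kappa2(z_e-z_e')^2$. If $e$ is active for both, then $|z_e-z'_e|\ge\kappa|y_i(s-)-y_i'(s-)|$.
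\end{lemma}

\begin{proof}
The map $y\mapsto\zeta(\ell-B(y))$ is Lipschitz, with slope $-\beta/h$ where it is positive and slope zero elsewhere. Hence $z_e-z_e'=-\bar\theta\,(y_i-y_i')$ with $\bar\theta\in[0,2-\kappa]$, and $\bar\theta\ge\kappa$ if both jumps are positive. By~\eqref{eq:step} the energy drops by at least $\bar\theta(2-\bar\theta)(y_i-y_i')^2\ge\frac\kappa2\bar\theta^2(y_i-y_i')^2$.
\end{proof}

\begin{lemma}\label{lem:stat}
The assertions of Theorem~\ref{thm:bounds} about explosion, the stationary law and the speed hold. The stationary process $(y(t))_{t\in\R}$ can be realized so that $y(t)$ is a function of the noise up to time $t$.
\end{lemma}

\begin{proof}
The constant $C_0=\sup_yw(y)(2y+\E Z^2+1)$ is finite, and
\[
\mathcal L\cE(x)=\sum_iw(y_i)\big(2y_i+A_{ii}\E Z^2\big)\le C_0n-\sum_iw(y_i).
\]
By stopping and Fatou's lemma, $\E\int_0^t\sum_iw(y_i(s))\,ds\le\cE(x(0))+C_0nt$. The left side is the expected number of jumps, so there is no explosion. Since $w(-\infty)=\infty$ and $\sum_iy_i=0$, the time averages of the law of $y$ are tight. The process $y$ is Feller by Lemma~\ref{lem:contract}. Hence it has a stationary law, under which $\sum_i\E w(y_i)\le C_0n$.

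Drive a stationary $x$ and an arbitrary $x'$ by the same noise. By Lemma~\ref{lem:contract}, almost surely
\[
\int_0^\infty\sum_i\min\{w(y_i),w(y_i')\}\,(y_i-y_i')^2\,ds<\infty ,
\]
because given the initial states this integral has expectation at most $C\cE(x(0)-x'(0))$. Suppose that $\cE(x-x')$ decreases to a positive limit. Then $|y-y'|$ stays bounded below by a positive number and above by some integer $M$. So the integrand is at least a positive multiple of $\min_iw(y_i(s)+M)$. This is a strictly positive stationary process, whose integral diverges almost surely. The contradiction shows that $y(t)-y'(t)\to0$, which gives uniqueness and convergence. It also shows that, in a two-sided stationary version, $y(t)$ is the limit in probability of the solutions started from $0$ at time $-T$, as $T\to\infty$. So $y(t)$ is a function of the past noise.

The gap $x_i-x_j$ is stationary with integrable increments, so these have mean zero. Therefore $c=\E w(y_i)$ does not depend on $i$, and $c\le C_0$. Finally $w(y)\ge w(0)(\beta_-/\beta_+-\beta_-y)$ for all $y$. Averaging over the labels gives $c\ge w(0)\beta_-/\beta_+$.
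\end{proof}

From now on the flock is this stationary one. Differences and increments of the positions are then functions of $\omega$.

\subsection{Differentiating in the marks}

We use two facts about Poisson processes. The first is the Mecke formula~\cite[Chapter 4]{LPbook}: $\E\sum_{e\in\omega}v(e,\omega)=\int\E\,v(e,\omega\cup\{e\})\,\lambda(de)$ for $v\ge0$. The second is the Clark--Ocone formula of Last and Penrose~\cite{LP}: for square integrable $F$,
\begin{equation}\label{eq:CO}
F-\E F=\int\E_s\big[F(\omega\cup\{e\})-F(\omega)\big]\,(\omega-\lambda)(de).
\end{equation}
Here $\E_s$ integrates out the points of $\omega$ with time at least $s$, and the integral is an It\^o integral.

A \emph{field} is a measurable function $v_e=v(e,\omega)$. If $\|v\|_\omega^2:=\E\sum_{e\in\omega}v_e^2$ is finite, define
\[
H_v(i,s,\ell)=\int_{-\infty}^\ell\E_s\big[v\big((i,s,r),\omega\cup\{(i,s,r)\}\big)\big]\,dr,\qquad \mathcal I(v)=\int H_v\,d(\omega-\lambda).
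\]
Call a random variable $F$ \emph{regular} if, for almost all $(\omega,i,s)$, the map $\ell\mapsto F(\omega\cup\{(i,s,\ell)\})$ is locally Lipschitz and equals $F(\omega)$ for sufficiently negative $\ell$. We write $\partial_eF$ for the derivative of $F$ in the mark of $e\in\omega$, and $|\partial F|^2=\sum_e(\partial_eF)^2$.

\begin{lemma}\label{lem:poincare}
We have $\|\mathcal I(v)\|_2\le2\|v\|_\omega$. If $F$ is regular and $\|\partial F\|_\omega<\infty$, then $F\in L^2$ and $F-\E F=\mathcal I(\partial F)$. Moreover $\|F-\E F\|_p\le C_p\big\||\partial F|\big\|_p$ for $p=2,4,8,\dots$
\end{lemma}

\begin{proof}
If $H(\ell)=\int_{-\infty}^\ell u(r)\,dr$, then $e^{-\ell/2}H(\ell)$ is the convolution of $e^{-r/2}u(r)$ with a kernel of integral $2$. Hence $\int H^2e^{-\ell}d\ell\le4\int u^2e^{-r}dr$. The first claim follows from the It\^o isometry, Jensen's inequality and the Mecke formula.

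For $F\in L^2$ the identity is~\eqref{eq:CO}, and it gives $\Var F\le4\E|\partial F|^2$. For bounded, centered $F$ and $p\ge4$, apply this inequality to $|F|^{p/2}$ and use H\"older's inequality:
\[
\|F\|_p^p\le\|F\|_{p/2}^p+p^2\|F\|_p^{p-2}\big\||\partial F|\big\|_p^2 .
\]
The moment bounds follow by induction. For general $F$ apply them to $\max\{-M,\min\{F,M\}\}$, whose derivatives are dominated by those of $F$. The means of these truncations stay bounded, because their variances do and $F$ is finite. Fatou's lemma completes the proof.
\end{proof}

We next compute the derivatives that we need. Fix $t\in\R$, $U_0\in\R^V$ and $D\ge0$. Let $\psi(i,s)$ be a bounded deterministic function which vanishes for $s$ outside a bounded subset of $(-\infty,t]$, and write $\psi_e=\psi(i,s)$. Define a right-continuous path $U$ backward from $U(t)=U_0$ by
\begin{equation}\label{eq:adjoint}
\begin{aligned}
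-U'(s)&=D\,\psi(\cdot,s)&&\text{between active points},\\
U(s-)&=U(s)-\theta_eg_e\delta_i&&\text{at an active point }e,\quad\text{where }g_e=\psi_e+(AU(s))_i .
\end{aligned}
\end{equation}
Sums involving $g_e$ or $\theta_e$ run over active points with $s\le t$.

\begin{lemma}\label{lem:deriv}
The random variable
\[
F=\la U_0,y(t)\ra+\sum_e\psi_ez_e+D\int\la\psi(\cdot,s),y(s)\ra\,ds
\]
is regular. We have $\partial_eF=g_e/h(z_e)$ for active $e$ with $s\le t$, and $\partial_eF=0$ for all other points.
\end{lemma}

\begin{proof}
Adding a point at time $s$ does not change the path before $s$, and changes nothing if $\ell\le B(y_i(s-))$. For $\ell$ in a bounded interval, Lemma~\ref{lem:contract} keeps the new path of $y$ within a bounded distance of the old one. Thus only finitely many points with times in $[s,t]$ can become active, and $F$ is Lipschitz in $\ell$ on that interval. Since $y(s-)$ is predictable, almost surely no point has $\ell=B(y_i(s-))$. We may therefore differentiate with the set of active points fixed.

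Let $u(s)$ be the derivative of $x(s)$ in the mark of an active point $e_0$. It vanishes before $e_0$, and at each active $e$ it jumps by $\dot z_e\delta_i$, where
\[
\dot z_e=\mathbf 1[e=e_0]/h(z_e)-\theta_e(Au(s-))_i .
\]
The function $\la U,Au\ra$ has derivative $-D\la\psi,Au\ra$ between active points. At $e$ it jumps by $\dot z_e(AU(s))_i+\theta_eg_e(Au(s-))_i$. Integrating up to time $t$ gives
\[
\partial_{e_0}F=\la U_0,Au(t)\ra+\sum_e\psi_e\dot z_e+D\int\la\psi,Au\ra\,ds=\sum_eg_e\big(\dot z_e+\theta_e(Au(s-))_i\big)=\frac{g_{e_0}}{h(z_{e_0})}.\qedhere
\]
\end{proof}

The following pathwise estimate underlies both theorems.

\begin{lemma}\label{lem:energy}
Let $(W(s))_{s\le t}$ be a right-continuous path in $\R^V$ which changes only at active points, where
\[
W(s-)=W(s)-\big(\theta_e(AW(s))_i+r_e\big)\delta_i .
\]
Then $\sum_e(AW(s))_i^2\le C\cE(W(t))+C\sum_er_e^2$, the sums being over active points with $s\le t$.
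\end{lemma}

\begin{proof}
Put $a=(AW(s))_i$. By~\eqref{eq:step},
\[
\cE(W(s-))-\cE(W(s))\le-\theta_e(2-\theta_e)a^2+2(\theta_e-1)ar_e+r_e^2\le-\tfrac\kappa2a^2+\big(1+\tfrac2\kappa\big)r_e^2 .
\]
Sum over $s\in(t',t]$, use $\cE(W(t'))\ge0$, and let $t'\to-\infty$.
\end{proof}

\section{Free field bounds}\label{sec:bounds}

In this section we complete the proof of Theorem~\ref{thm:bounds}. The upper bounds come first. We then control the waiting times between jumps, which enter the lower bound.

\subsection{The upper bounds}

Let $f$ have zero sum, and put $F=\la f,x(0)\ra=\la Gf,y(0)\ra$. Apply Lemma~\ref{lem:deriv} with $t=0$, $U_0=Gf$ and $\psi=0$. Lemma~\ref{lem:energy}, with $W=U$ and $r=0$, gives the almost sure bound
\begin{equation}\label{eq:gsum}
\sum_eg_e^2\le C\la f,Gf\ra .
\end{equation}
Hence $|\partial F|^2\le C\la f,Gf\ra$, and Lemma~\ref{lem:poincare} yields all the upper bounds in Theorem~\ref{thm:bounds}.

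\subsection{Waiting times}

Let $N_j(t)$ count the jumps of particle $j$ in $(0,t]$. Let $R_j(t)$ be the time from $t$ to the first jump of $j$ strictly after $t$, and let $a_j(t)$ be the time since its last jump.

\begin{lemma}\label{lem:moments}
For all $p<\infty$, $t\ge0$ and $i,j\in V$,
\[
\|x_j(t)-x_j(0)-ct\|_p\le C_p\sqrt{1+t},\qquad\|N_j(t)\|_p\le C_p(1+t),\qquad\|R_j(0)\|_p+\|a_j(0)\|_p\le C_p,
\]
and
\begin{equation}\label{eq:palm}
\E\sum_{e\text{ active at }i,\ 0<s\le1}(1+R_j(s))^p\le C_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=x_j(t)-x_j(0)$. Use Lemma~\ref{lem:deriv} with $U_0=0$, $D=0$ and $\psi$ the indicator of $\{j\}\times(0,t]$. Lemma~\ref{lem:energy} with $r_e=\theta_e\psi_e$ gives $|\partial F|^2\le CN_j(t)$. Therefore
\[
\|F-ct\|_p\le C_p\|N_j(t)\|_{p/2}^{1/2},\qquad p=2,4,8,\dots
\]
Let $S_k$ be the total length of the first $k$ jumps of $j$ after time $0$. Then $N_j(t)\le2F+\sup_{k\ge0}(k-2S_k)$. The supremum is that of a random walk with negative drift and steps at most $1$, so it has all moments. Thus $\|N_j(t)\|_p\le2\|F\|_p+C_p$. Starting from $\|N_j(t)\|_1=ct$, the first two bounds follow by induction.

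If $j$ does not jump in $(0,t]$, then $|F-ct|=ct\ge t/C$. For $t\ge1$ this has probability at most $C_pt^{-p/2}$, for every $p$. This bounds the moments of $R_j$ and $a_j$. The sum in~\eqref{eq:palm} is at most $N_i(1)(2+R_j(1))^p$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The lower bound}

We return to $F=\la f,x(0)\ra$ and to the path $U$ used in~\eqref{eq:gsum}. For $t\le0$ put $g(t)=AU(t)$, $\bar U(t)=\E U(t)$ and $\bar g(t)=A\bar U(t)$.

\emph{Step 1: $\bar g$ is square integrable.} Fix $j$ and $t\le0$, and let $e^\circ$ be the last active point at $j$ up to time $t$. By~\eqref{eq:adjoint},
\[
g_{e^\circ}=g_j(t)+\sum_{e:\ t-a_j(t)<s\le t}P_{ij}\theta_eg_e .
\]
With $J=I+2P$ this gives $|g_j(t)|\le\sum_{e:\,t-a_j(t)\le s\le t}J_{ij}|g_e|$. By the Cauchy--Schwarz inequality,
\[
\bar g_j(t)^2\le\E\Big[\sum_{e\text{ active}:\ t-a_j(t)\le s\le t}J_{ij}(1+t-s)^2\Big]\ \E\Big[\sum_{e:\ s\le t}\frac{J_{ij}\,g_e^2}{(1+t-s)^2}\Big].
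\]
To bound the first factor, split the time axis into the intervals $(t-k-1,t-k]$, $k\ge0$. The $k$th contributes at most $\sum_iJ_{ij}(k+2)^2\|N_i(1)\|_2\,\mathbb P(a_j(t)\ge k)^{1/2}$. The rows and columns of $J$ sum to $3$, so the first factor is at most $C$ by Lemma~\ref{lem:moments}. Summing over $j$, integrating over $t$ and using~\eqref{eq:gsum}, we get
\begin{equation}\label{eq:gbar}
\int_{-\infty}^0|\bar g(t)|^2\,dt\le C\la f,Gf\ra .
\end{equation}

\emph{Step 2: the variance controls the derivative of $\bar U$.} Let $\chi$ be a bounded deterministic function on $V\times(-\infty,0]$ with bounded support, and put
\[
M=\int\chi(i,s)\,\beta(y_i(s-))\,\mathbf 1[\ell>B(y_i(s-))]\,d(\omega-\lambda).
\]
Then $\E M=0$ and $\E M^2\le\beta_+^2c\sum_i\int\chi(i,s)^2ds$. Now use $F-\E F=\mathcal I(\partial F)$, the It\^o isometry, and the identity $\int_b^\infty e^{-\ell}\int_b^\ell u(r)\,dr\,d\ell=\int_b^\infty u(r)e^{-r}dr$ with $b=B(y_i(s-))$. With the Mecke formula they give
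\[
\E[FM]=\E\sum_e\chi_e\,\beta(y_i(s-))\,\partial_eF=\E\sum_e\chi_e\theta_eg_e .
\]
Since $|\E[FM]|^2\le\Var F\cdot\E M^2$, there is a function $q$ with $\int_{-\infty}^0|q(s)|^2ds\le C\Var F$ such that $\E\sum_e\chi_e\theta_eg_e=\int\la\chi(\cdot,s),q(s)\ra ds$ for all such $\chi$. By~\eqref{eq:adjoint}, $\bar U(t)=Gf-\int_t^0q(s)\,ds$.

\emph{Step 3: conclusion.} It follows that $\cE(Gf)-\cE(\bar U(t))=2\int_t^0\la\bar g,q\ra\,ds$. By~\eqref{eq:gbar}, $\cE(\bar U(t))=\la\bar g(t),G\bar g(t)\ra$ tends to zero along some sequence $t\to-\infty$. Hence
\[
\la f,Gf\ra=2\int_{-\infty}^0\la\bar g,q\ra\,ds\le C\la f,Gf\ra^{1/2}(\Var F)^{1/2}.
\]
This is the lower bound in~\eqref{eq:gff}, and Theorem~\ref{thm:bounds} is proved.\qed

\section{Scaling limit}\label{sec:limit}

In this section $V=\T_L$, and Assumption 2 holds. We first reduce Theorem~\ref{thm:main} to a statement about white noise. To prove that statement we construct the flock on $\Z^d$, solve a cell problem there, and carry the solution back to the torus.

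\subsection{Main step of the scaling limit}

For $D>0$ and bounded $\psi$ with bounded support in $\T_L\times\R$, define
\[
\cW(\psi)=\sum_i\int\psi(i,s)\big(dx_i(s)-c_L\,ds+D\,y_i(s)\,ds\big),\qquad\|\psi\|^2=\sum_i\int\psi(i,s)^2ds .
\]
By symmetry $\E y_i=0$, so $\cW(\psi)$ is centered.

\begin{proposition}\label{prop:white}
There are constants $D>0$ and $\sigma\ge0$, independent of $L$, with the following properties.
\begin{enumerate}
\item[(a)] $\|\cW(\psi)\|_2\le C\|\psi\|$. In particular $\cW$ extends to all square integrable $\psi$.
\item[(b)] Let $\Psi\in C_c^\infty(\T^d\times\R)$ and $\psi_L(i,s)=\Psi(i/L,s/L^2)$. Then $L^{-1-d/2}\cW(\psi_L)$ converges in distribution, with convergence of the variance, to a centered Gaussian variable of variance $\sigma^2\|\Psi\|_{L^2}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\nu=D/2d$. Let $\phi$ be a nonconstant real Fourier mode, with $-\Delta\phi=\mu\phi$. For large $L$ the vector $\phi_i=\phi(i/L)$ has zero sum and satisfies $A\phi=\alpha_L\phi$, where $L^2\alpha_L\to\mu/2d$. The stationary process $X(s)=\sum_i\phi_ix_i(s)$ obeys
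\[
dX+D\alpha_LX\,ds=\sum_i\phi_i\,(dx_i-c_L\,ds+Dy_i\,ds).
\]
Solving this linear equation from time $-\infty$ gives
\[
\xi_L(t,\phi)=L^{-1-d/2}\,\cW\big(\phi_i\,e^{-D\alpha_L(L^2t-s)}\mathbf 1[s\le L^2t]\big).
\]
Since $\sum_iy_i=0$, we also have $\xi_L(t,1)=L^{-1-d/2}\cW(\mathbf 1[0<s\le L^2t])$. In rescaled variables these kernels converge in $L^2$ to $\phi\,e^{-\nu\mu(t-s)}\mathbf 1[s\le t]$ and $\mathbf 1[0<s\le t]$. The corresponding Fourier coefficients of the solution of~\eqref{eq:EW} are the integrals of these limits against $\sigma\dot W$.

Approximate any finite linear combination of the limiting kernels in $L^2$ by a smooth compactly supported function. Part (a) of the proposition controls the error, and part (b) gives the Gaussian limit. This proves the theorem, with convergence of variances, for trigonometric polynomials.

For general $\phi$, split $(\phi(i/L))_i$ into a constant and a vector $f$ of zero sum. As $\la f,Gf\ra\le CL^2|f|^2$, Theorem~\ref{thm:bounds} and part (a) give $\|\xi_L(t,\phi)\|_2^2\le C(1+t)\sup|\phi|^2$. The theorem thus extends to continuous $\phi$ by uniform approximation. Finally, for a nonconstant Fourier mode the lower bound in~\eqref{eq:gff} keeps $\Var\xi_L(0,\phi)$ away from zero. Hence $\sigma>0$.
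\end{proof}

\subsection{The infinite flock}

Let $\omega$ be the noise on $\Z^d$. We identify $\T_L$ with a box of side $L$ around the origin, and drive the flock $x^L$ on $\T_L$ by the restriction of $\omega$ to this box.

\begin{lemma}\label{lem:infinite}
There is a solution of~\eqref{eq:rule} on $\Z^d$ such that the process $y$ and the jumps $z_e$ are functions of $\omega$ commuting with shifts in space and time. In every bounded space-time window, its active points coincide with those of $x^L$ with probability tending to one, and $z_e^L\to z_e$, $\theta^L_e\to\theta_e$ in probability. The bound~\eqref{eq:palm} holds for this solution.
\end{lemma}

\begin{proof}
Encode a trajectory by the differences $x_i(0)-x_0(0)$ and the Radon measures $dx_i$ on $\R$, with the product of the usual and the vague topologies. Neighbors are at resistance at most $2d$. So Theorem~\ref{thm:bounds} and Lemma~\ref{lem:moments} show that the laws of $(\omega,x^L)$ are tight. Take a convergent subsequence and realize the convergence almost surely. The positions are monotone in time, so each $y^L_i$ is bounded on bounded intervals, uniformly along the subsequence. In a bounded window only finitely many points can then be active, and their times are distinct. As~\eqref{eq:rule} is continuous, the limit $x$ obeys it. The limit pair is stationary in space and time. Its gaps and increments have finite second moments, and by the first bound in Lemma~\ref{lem:moments} every particle jumps.

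We prove uniqueness by the method of Yamada and Watanabe~\cite{YW}. Couple two subsequential limits $x,x'$ so that they have the same noise and are conditionally independent given it. The resulting triple is stationary. Put $u=x-x'$, and consider the energy density $\frac12\sum_jP_{ij}(u_i-u_j)^2$ at the label $i$. Its expected change during $(0,1]$ is zero. A point at $i$ changes only the densities at $i$ and its neighbors. By the computation in Lemma~\ref{lem:contract}, these changes add up to at most $-\frac\kappa2(z_e-z'_e)^2$. The sum of their absolute values over the points at $i$ in $(0,1]$ is bounded by a quadratic expression in the nearby initial gaps and increments, and so is integrable. By translation invariance we may therefore assign each change to the label of the point that causes it. This gives
\[
\E\sum_{e\text{ at }0,\ 0<s\le1}(z_e-z_e')^2=0 .
\]
So $x$ and $x'$ have the same jumps, and $y-y'$ is constant in time. At an active point, $z_e=z_e'>0$ forces $y_i(s-)=y_i'(s-)$. Every label has active points, so $y=y'$.

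Consequently $y$ and the jumps are functions of $\omega$, the same for all subsequences. Convergence in law jointly with $\omega$ to a function of $\omega$ implies convergence in probability. Thus $y_i^L(s-)\to y_i(s-)$ in probability at each point $e$. On every torus, the expected number of points at $0$ in $(0,1]$ with $|\ell-B(y_0(s-))|<\eps$ is $c_L(e^\eps-e^{-\eps})$. Hence in the limit no point has $\ell=B(y_i(s-))$, and the active points eventually agree. The remaining claims follow from the continuity of $\zeta,\beta,h$ and from Fatou's lemma.
\end{proof}

\subsection{The cell problem}

The following definitions apply both on $\T_L$ and on $\Z^d$. Let $e_j(s)$ be the first active point at $j$ strictly after time $s$. For a function $k$ on the active points put
\[
(\cA k)_e=k_{e_i(s)}-\sum_jP_{ij}k_{e_j(s)},\qquad(\Pi k)_e=k_{e_i(s)}-\theta_e(\cA k)_e .
\]
Since $0<\theta_e\le1$, $\Pi$ is the kernel of a Markov chain on the active points. From $e$ the chain moves to $e_i(s)$ with probability $1-\theta_e$, and to $e_j(s)$ with probability $\theta_eP_{ij}$. The mean duration of this step is
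\[
b_e=R_i(s)-\theta_e(AR(s))_i>0 .
\]

A field is \emph{covariant} if $v_e$ is a fixed function of $\ell$ and of the noise as seen from $(i,s)$. For such fields put
\[
\la v,v'\ra_*=\E\sum_{e\text{ at }0,\ 0<s\le1}v_ev'_e .
\]
We write $\|\cdot\|_*$ for the corresponding norm on $\Z^d$ and $\|\cdot\|_{*,L}$ on $\T_L$. Quantities defined only at active points are extended by zero.

A covariant field is \emph{local} if it is bounded and, for some $M$, it vanishes for $|\ell|>M$ and depends only on $\ell$ and on the points with marks above $-M$ within space-time distance $M$. Local fields are dense for $\|\cdot\|_*$, by martingale convergence, and they make sense on all large tori.

\begin{lemma}\label{lem:corrector}
There is a constant $D>0$ such that for every $\eps>0$ some local field $k$ satisfies, on $\Z^d$,
\[
\|(I-\Pi)k-Db+\theta\|_*\le\eps ,
\]
where the field inside the norm is evaluated at the active points.
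\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of covariant fields on the active points with finite norm. It is an $L^2$ space over a finite measure, and it contains $\theta$ and $b$ by~\eqref{eq:palm}. Let $\mathcal N$ be the orthogonal complement of $\{(I-\Pi)k:\ k\text{ bounded and covariant}\}$.

We claim that every $\rho\in\mathcal N$ has constant sign. By stationarity (the mass transport principle), orthogonality means that
\[
\rho_{e'}=(\Pi^*\rho)_{e'}:=\sum_e\rho_e\,\Pi(e,e')
\]
for all active $e'$, almost surely. Hence $\rho^+\le\Pi^*\rho^+$. Both sides have the same finite integral, so they are equal. Thus if $\rho_e>0$, then $\rho$ is positive at every point that the chain can reach from $e$. The same holds for negative values.

Fix two neighboring labels. List their active points in order of time, and divide the list into maximal runs with the same label. There are infinitely many runs, and from any point of a run the chain can step to the first point of the next one. So any two active points with the same label lead to a common point. From every active point the chain can reach the label $0$. Hence any two active points lead to a common point, and almost surely $\rho$ does not take both signs. The event that $\rho$ is positive somewhere is shift invariant and $\omega$ is ergodic, so the claim follows.

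As $b>0$, the functional $\rho\mapsto\la\rho,b\ra_*$ is injective on $\mathcal N$, and so $\dim\mathcal N\le1$. If $\mathcal N$ is spanned by $\rho\ne0$, put $D=\la\rho,\theta\ra_*/\la\rho,b\ra_*>0$. If $\mathcal N=\{0\}$, put $D=1$. In either case $Db-\theta$ is orthogonal to $\mathcal N$, so it is a limit of fields $(I-\Pi)k$ with $k$ bounded and covariant. Each such $k$ is, on the active points, an almost sure limit of uniformly bounded local fields. By dominated convergence we may take $k$ local.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:white}}

Let $D$ be given by Lemma~\ref{lem:corrector}. Up to an additive constant, $\cW(\psi)$ is the variable in Lemma~\ref{lem:deriv} with $U_0=0$ and $t$ beyond the support of $\psi$. We extend $U$ and $g$ by zero after time $t$, and rewrite~\eqref{eq:adjoint} in terms of $K_e=U_i(s-)$. Put
\[
R_j^\psi(s)=\int_s^{s+R_j(s)}\psi(j,r)\,dr,\qquad b^\psi_e=R_i^\psi(s)-\theta_e(AR^\psi(s))_i .
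\]
Then $U_j(s)=K_{e_j(s)}+DR_j^\psi(s)$, and so
\begin{equation}\label{eq:K}
(I-\Pi)K=Db^\psi-\theta\psi,\qquad g_e=\psi_e+(\cA K)_e+D(AR^\psi(s))_i .
\end{equation}
If a function $k'$ on the active points vanishes at all sufficiently late points, then Lemma~\ref{lem:energy} applies to $W_j(s)=k'_{e_j(s)}$ with $r=-(I-\Pi)k'$. It gives
\begin{equation}\label{eq:coercive}
\sum_e(\cA k')_e^2\le C\sum_e\big((I-\Pi)k'\big)_e^2 .
\end{equation}
We also use that $\|\psi v\|_\omega=\|\psi\|\,\|v\|_{*,L}$ for covariant $v$, by stationarity.

\emph{Part (a).} By~\eqref{eq:K} and~\eqref{eq:coercive} it suffices to bound the expected sums of $\psi_e^2$ and of $R_j^\psi(s)^2$ over the active points $e$, for $j$ equal or adjacent to $i$. The first is $c_L\|\psi\|^2$. For the second,
\[
R_j^\psi(s)^2\le(1+R_j(s))^3\int_s^\infty\frac{\psi(j,r)^2}{(1+r-s)^2}\,dr ,
\]
so~\eqref{eq:palm} and stationarity give the bound $C\|\psi\|^2$. Thus $\|g\|_\omega\le C\|\psi\|$, and (a) follows from Lemmas~\ref{lem:poincare} and~\ref{lem:deriv}.

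\emph{Part (b), Step 1: approximating the derivative.} Let $\psi=\psi_L$, and suppose that $\Psi$ vanishes at times outside $[-T,T]$. Fix $\eps>0$ and take $k$ from Lemma~\ref{lem:corrector}. On the active points, of the torus or of $\Z^d$, define
\[
\eta=(I-\Pi)k-Db+\theta,\qquad\gamma_e=1+(\cA k)_e+D(AR(s))_i .
\]
Let $R_e^*$ be the largest of the $R_j(s)$ with $j$ equal or adjacent to $i$. For these $j$ and for $s\le r\le s+R^*_e$ we have $\psi(j,r)-\psi_e=O((1+R_e^*)/L)$. Here and below the implied constants may depend on $\Psi$ and $k$. Put
\[
E_e=L^{-1}(1+R_e^*)^2\,\mathbf 1\big[\,[s,s+R_e^*]\text{ meets }[-TL^2,TL^2]\,\big].
\]
Replacing the nearby values of $\psi$ by $\psi_e$ in~\eqref{eq:K}, we find
\[
(I-\Pi)(K-\psi k)=-\psi\eta+O(E),\qquad g-\psi\gamma=\cA(K-\psi k)+O(E).
\]
By stationarity and~\eqref{eq:palm},
\[
\|E\|_\omega^2=L^{d-2}\,\big\la(1+R^*)^4,\ 2TL^2+R^*\big\ra_{*,L}=O(L^d).
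\]
So~\eqref{eq:coercive}, applied to $k'=K-\psi k$, yields
\[
\|g-\psi\gamma\|_\omega\le C\|\psi\|\,\|\eta\|_{*,L}+O(L^{d/2}).
\]

Choose a local field $v$ with $\|v-\gamma/h(z)\|_*\le\eps$ on $\Z^d$. By Lemma~\ref{lem:infinite}, the sums defining $\|\eta\|_{*,L}^2$ and $\|v-\gamma/h(z)\|^2_{*,L}$ converge in probability to their counterparts on $\Z^d$. They are uniformly integrable by Lemma~\ref{lem:moments}. Hence both norms have limits at most $\eps$. Recall that $\partial_e\cW(\psi)=g_e/h(z_e)$, and note that $L^{-1-d/2}\|\psi_L\|\to\|\Psi\|_{L^2}$. Lemma~\ref{lem:poincare} now gives
\begin{equation}\label{eq:approx}
\limsup_{L\to\infty}L^{-1-d/2}\big\|\cW(\psi_L)-\mathcal I(\psi_Lv)\big\|_2\le C\eps\|\Psi\|_{L^2},
\end{equation}
where $C$ does not depend on $\eps$, and $v$ does not depend on $\Psi$.

\emph{Step 2: the central limit theorem.} We have $\mathcal I(\psi_Lv)=\int\psi_LH_v\,d(\omega-\lambda)$. As $v$ is local, $H_v$ is bounded, vanishes for $\ell<-M$, and depends only on the noise within distance $M$. Therefore $Q(i,s)=\int H_v(i,s,\ell)^2e^{-\ell}d\ell$ is a bounded stationary random function with finite range of dependence. For large $L$ its mean $\sigma_v^2$ does not depend on $L$.

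Stopping the integral $L^{-1-d/2}\mathcal I(\psi_Lv)$ at time $L^2t$ gives a martingale in $t$. Its jumps are $O(L^{-1-d/2})$, and its predictable quadratic variation is
\[
L^{-2-d}\sum_i\int_{-\infty}^{L^2t}\psi_L(i,s)^2Q(i,s)\,ds\ \longrightarrow\ \sigma_v^2\int_{-\infty}^t\|\Psi(\cdot,r)\|_{L^2(\T^d)}^2\,dr\qquad\text{in }L^2 .
\]
Martingales with uniformly vanishing jumps, whose predictable quadratic variations converge to a continuous deterministic function, converge to the Gaussian martingale with that variance~\cite[Theorem 7.1.4]{EK}. So $L^{-1-d/2}\mathcal I(\psi_Lv)$ converges, together with its variance, to a centered Gaussian variable of variance $\sigma_v^2\|\Psi\|_{L^2}^2$.

Finally, if $v$ and $v'$ correspond to $\eps$ and $\eps'$, then~\eqref{eq:approx} with any $\Psi\ne0$ shows that $|\sigma_v-\sigma_{v'}|\le C(\eps+\eps')$. Thus $\sigma_v$ has a limit $\sigma$ as $\eps\to0$. Letting $\eps\to0$ in~\eqref{eq:approx} proves (b).\qed

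\end{document}
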